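# On minimising automata with errors: simpler proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-minimisation problem asks for a smallest DFA that agrees with a given DFA $M$ on all words of length at least $k$. Gawrychowski, Jeż and Maletti solved it for partial DFAs, and for all $k$ at once, in time $O(|M|\log^2 n)$, where $|M|$ counts transitions and $n$ counts states. For finite languages their bound is $O(|M|\log n)$. We give a simpler proof of this theorem. If the transitions of each state are sorted by the length of the longest word accepted from their target, then the general case becomes a standard congruence closure. The finite case becomes a comparison sort. We also reprove both of their NP-completeness results on bounding the number of errors. The new reductions need no gadgets and show hardness already for finite languages and for $k=3$.

## 1 Introduction

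A deterministic finite automaton (DFA) $M=\langle Q,\Sigma,\delta,q_0,F\rangle$ has states $Q$, alphabet $\Sigma$, a partial transition function $\delta$, starting state $q_0$ and accepting states $F$. We write $L(M)$ for its language, $n$ for $|Q|$, and $|M|$ for the number of defined transitions. Hopcroft's algorithm [10] minimises a total DFA in time $O(|M|\log n)$, and the same bound holds for partial DFAs [16].

Further savings are possible if the new DFA $N$ may commit *errors*, that is, if the symmetric difference $L(M)\triangle L(N)$ may be non-empty. *Hyper-minimisation* [2] allows any finite set of errors. It can be done in near-linear time [7, 9], and a smallest DFA with the fewest errors can be found in polynomial time [13]. See [12] for a survey.

If all errors are shorter than $k$, then $N$ is *$k$-similar* to $M$. A smallest such $N$ is *$k$-minimal for $M$*. Gawrychowski and Jeż [7] solved $k$-minimisation for total DFAs. The main theorem of Gawrychowski, Jeż and Maletti [8] covers partial DFAs and all $k$ together.

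**Theorem 1.** *A DFA $M$ can be preprocessed with $O(|M|\log n)$ dictionary operations and elementary steps, hence in deterministic time $O(|M|\log^2 n)$, so that:*

1. *the sizes of the $k$-minimal DFAs for all $k$ can be computed in total time $O(|M|)$;*
2. *for any given $k$, a $k$-minimal DFA can be computed in time $O(|M|)$;*
3. *a single run of time $O(|M|\log n)$ holds a $k$-minimal DFA in memory in its $k$-th phase.*

*If $L(M)$ is finite, the preprocessing can be done in deterministic time $O(|M|\log n)$.*

The proof in [8] is the simplest earlier one known to us. Its difficult part is the construction of a *distance forest*. For states with finite languages this is done by divide and conquer, using ancestor queries, induced subtrees and radix sorts shared between recursive calls. The result is then fed, through an extra letter, into a family of mergeable tries that handles the other states.

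We replace all of this by one short lemma (Lemma 5) and a standard closure procedure, which treat all states alike. Finite languages are considered separately only to save a logarithmic factor, and sorting suffices for that. We also define the $k$-minimal DFA directly, so no sequence of intermediate automata has to be analysed.

It is further shown in [8] that a bound on the number of errors makes both kinds of minimisation NP-complete. Those reductions start from 3-colouring and rely on structure theorems for hyper-minimal and $k$-minimal DFAs, and one of them needs two gadgets. Each of ours is a finite language given in one line.

Several ideas are borrowed.

- The distance, the in-level, distance forests, the expiry times of states and the lower bound by long access words come from [7, 8].
- The closure procedure is that of Downey, Sethi and Tarjan [6]. Similar merging is used in [7, 9].
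- Section 3.3 adapts suffix arrays with common-prefix lengths [14], Chan's comparison of points in Z-order [5], and the sparse table of [3].
- Section 4 resembles the clustering of edges in [1]. Vertex cover has been used for other automata problems in [4, 15].

Apart from textbook data structures, we use without proof only DFA minimisation [16] and the NP-completeness of independent set and vertex cover [11]. Proofs not given in the main text appear in full in the appendix.

## 2 Preliminaries

Undefined transitions lead to a virtual rejecting sink $\bot$, which does not count towards the size. We allow $\bot$ as a starting state, so the empty language needs no states. Let $Q_\bot=Q\cup\{\bot\}$. We write $qw$ for the state reached from $q$ by $w$, and $L(q)$ for the language accepted from $q$. Letters are the integers $1,\dots,|\Sigma|$. After discarding unreachable states and unused letters we have $n,|\Sigma|=O(|M|)$.

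"Smallest" may refer to states or to transitions, and one may compare all DFAs or only total ones. Our results hold under each of these conventions.

The *distance* $d(p,q)$ of two states, possibly of different DFAs, is the least $\ell\ge0$ such that $L(p)$ and $L(q)$ agree on all words of length at least $\ell$. It is $\infty$ if there is no such $\ell$. The definition gives the ultrametric inequality $d(p,r)\le\max(d(p,q),d(q,r))$ and, for $\ell\ge 0$,

$$d(p,q)\le\ell+1\iff d(pa,qa)\le\ell\ \text{ for all }a\in\Sigma. \tag{1}$$

With $x^+=\max(x,0)$, it follows that

$$d(p,q)\le x^+\ \Longrightarrow\ d(pa,qa)\le(x-1)^+. \tag{2}$$

The equivalences "$d\le\ell$" on $Q_\bot$ become coarser as $\ell$ grows, and by (1) each determines the next. Hence they are constant from $\ell=n$ on, and finite distances in $Q_\bot$ are at most $n$.

The *height* of $q$ is $h(q)=d(q,\bot)$. The *in-level* $\lambda(q)$ of $q\in Q$ is the supremum of the lengths of words leading from $q_0$ to $q$. We set $\lambda(\bot)=\infty$, so that $\lambda(qa)\ge\lambda(q)+1$ always holds.

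## 3 Efficient $k$-minimisation

We first minimise $M$, in time $O(|M|\log n)$ [16]. Then all states of $Q$ are reachable, and distinct states of $Q_\bot$ have distance at least 1.

Heights and in-levels can be computed in linear time. A state of $Q$ has infinite height exactly if it reaches a cycle within $Q$, and infinite in-level exactly if it is reachable from one. The remaining values are longest-path computations in acyclic graphs.

### 3.1 Expiry times and $k$-minimal DFAs

Fix a linear order $\prec$ on $Q_\bot$ along which $\lambda$ does not decrease, with $\bot$ last. Let

$$t(q)=\min\{d(q,p)\mid p\succ q\},$$

where $\min\emptyset=\infty$. If $t(q)$ is finite, let $f(q)\succ q$ attain it. Thus $f(q)$ is the best substitute for $q$ among the later states.

**Definition 2.** The *expiry time* of a state $q$ is $\lambda(q)+t(q)$. That of a defined transition $(q,a)$ is $\lambda(q)+\min(t(q),\,1+h(qa))$. For a given $k$, a state or transition *survives* if its expiry time exceeds $k$. Let $\rho(q)$ be the first survivor among $q,f(q),f(f(q)),\dots$

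The DFA $N_k$ consists of the surviving states of $Q$, with acceptance as in $M$. It starts in $\rho(q_0)$. For each surviving transition $(q,a)$ it has an $a$-transition from $q$ to $\rho(qa)$.

**Theorem 3.** *The DFA $N_k$ is $k$-similar to $M$, and no $k$-similar DFA has fewer states or fewer transitions. Completed with a sink if necessary, it is also a smallest total $k$-similar DFA.*

It remains to find $t$ and $f$.

### 3.2 Distance forests for partial transition functions

**Definition 4.** A *distance forest* is a rooted forest with leaf set $Q_\bot$ in which every inner vertex has at least two children. Vertices have levels, which are 0 at the leaves and do not decrease towards the roots. Leaves $p,q$ lie in the same tree exactly if $d(p,q)<\infty$, and then their lowest common ancestor has level $d(p,q)$.

Such a forest yields $t$ and $f$ in linear time. Label each vertex with the $\prec$-greatest leaf below it. The lowest ancestor of $q$ whose label is not $q$ has level $t(q)$, and its label serves as $f(q)$. If there is no such ancestor, then $t(q)=\infty$.

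We build the forest level by level, using (1). The obstacle in a partial DFA is that at level $\ell$, a transition into a state of height at most $\ell$ must be treated as undefined. In a list sorted by letters, such transitions vanish from arbitrary positions. We sort the list so that they vanish from its end.

The *row* of $q\in Q_\bot$ is the list of pairs $(a,qa)$ with $qa\ne\bot$, **sorted by decreasing height of the target $qa$**, with ties broken by the letter. The *prefix* $[q,i]$ consists of its first $i\ge0$ entries, and $q$ is its *owner*. Prefixes with different owners are different objects, so there are $|M|+n+1$ prefixes.

- A prefix is *$\ell$-complete* if all later entries of its row have targets of height at most $\ell$.
- Two prefixes *$\ell$-match* if they have the same length and, in each position, equal letters and targets at distance at most $\ell$. This is an equivalence relation.

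**Lemma 5.** *We have $d(p,q)\le\ell+1$ if and only if some $\ell$-complete prefix owned by $p$ $\ell$-matches some $\ell$-complete prefix owned by $q$.*

So nothing ever has to be deleted from a row. The algorithm maintains a partition of the states and a partition of the prefixes. The *key* of a non-empty prefix $[q,i]$ with last entry $(a,p)$ is

$$\big(\text{class of }[q,i-1],\ a,\ \text{class of }p\big).$$

Each prefix class carries a list of states, initially empty. Lists are concatenated when classes are united.

**Algorithm 1.**

```
put all empty prefixes into one class
put every other prefix, and every state, into a class of its own
for ℓ = 0, ..., n-1:
  (a) while two prefixes in different classes have the same key:
        unite their classes
  (b) for each prefix that is ℓ-complete for the first time:
        add its owner to the list of its class
  (c) for each list with at least two entries:
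        unite the classes of the states in it, and keep one entry
```

Whenever (c) unites two different state classes, we join their trees under a new vertex of level $\ell+1$.

**Theorem 6.** *Algorithm 1 builds a distance forest. It can be implemented with $O(|M|\log n)$ elementary steps and operations on dictionaries with at most $n$ entries each.*

Balanced search trees give time $O(|M|\log^2 n)$ in linear space, and hashing gives expected time $O(|M|\log n)$. The other dictionaries discussed in [8] apply as well, through a trie of depth three. Indeed, classes can be named by states and at most $n$ letters occur in any one position of the rows, so keys can be written as triples of integers of size $O(n)$.

### 3.3 Finite languages

**Theorem 7.** *If $L(M)$ is finite, a distance forest can be built in deterministic time $O(|M|\log n)$.*

*Proof.* Order words by length, and lexicographically within each length. Put $p<q$ if the greatest word of $L(p)\triangle L(q)$ belongs to $L(q)$. This is the usual order on binary numbers, with one digit for each word. The classes of "$d\le\ell$" are obtained by fixing the leading digits, so they are intervals. Let $\bot=s_0<s_1<\dots<s_n$ be the sorted states, with *gaps* $g_j=d(s_{j-1},s_j)$. Then

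$$d(s_i,s_j)=\max(g_{i+1},\dots,g_j)\qquad\text{for }i<j. \tag{3}$$

The sorted list and its gaps yield the forest. Take the indices $j$ in order of non-decreasing $g_j$, and join the tree ending at $s_{j-1}$ with the tree starting at $s_j$ under a vertex of level $g_j$. Each tree covers an interval and is recorded at its two ends, so a join takes constant time.

States of smaller height come first in the list. We therefore start with $\bot$ and append one height at a time. When $s_j$ is appended, we record its position and, for each $2^b\le j$, the maximum of the $2^b$ gaps ending with $g_j$. This takes time $O(\log n)$ by doubling. Every range in (3) is the union of two recorded ranges, so the distance between two placed states is available in constant time.

Let $p\ne q$ be states whose successors have all been placed. If $pa=qa$ for all $a$, then $d(p,q)=1$ and the accepting state is the greater. Otherwise, let $a$ be the greatest letter maximising $d(pa,qa)$. The greatest word of $L(p)\triangle L(q)$ starts with $a$, so

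$$d(p,q)=1+d(pa,qa),\qquad p<q\iff pa<qa.$$

A scan of the two transition lists, sorted by letter, thus gives both order and distance in time $O(1+\deg p+\deg q)$, where $\deg$ counts outgoing transitions.

The successors of a state of $Q$ have smaller height, so this comparison applies to all states of the next height. Insert these states into a balanced search tree in order of non-decreasing degree. Then $q$ is compared on insertion only with states of degree at most $\deg q$, at total cost $O((1+\deg q)\log n)$. One more comparison for each pair of neighbours gives the new gaps. The sum over all states is $O(|M|\log n)$. ∎

## 4 Error-bounded hyper-minimisation

In this problem we are given $M$, $s$ and $m$, and ask for a DFA with at most $s$ states that commits at most $m$ errors.

We reduce from independent set. Let $G_0=\langle V_0,E_0\rangle$ be a graph, $1\le c\le|V_0|$, and $D=|V_0|+3$. Attach new leaves to the vertices of $V_0$ until each of them has degree $D$, and call the result $G=\langle V,E\rangle$. Let $M$ be the minimal DFA over $V\cup E$ for

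$$L=\{ev\mid e\in E,\ v\in e\}.$$

Rejecting everything costs $2|E|$ errors. Each state beyond a starting and an accepting one saves at most $D$ of them, and it saves that many only by serving all edges at one vertex of $V_0$.

**Lemma 8.** *Some DFA with at most $c+2$ states commits at most $2|E|-cD$ errors if and only if $G_0$ has an independent set of size $c$. For total DFAs the same holds with $c+3$ states.*

**Corollary 9.** *Error-bounded hyper-minimisation is NP-complete, even if all words of $L(M)$ have length 2 and $s,m$ are given in unary.*

## 5 Error-bounded $k$-minimisation

Now we are given $M$, $k$ and $m$, and ask for a $k$-minimal DFA for $M$ that commits at most $m$ errors.

We reduce from vertex cover. For a graph $G=\langle V,E\rangle$ with $V\neq\emptyset$, let $M$ be the minimal DFA over $V\cup E\cup\{a\}$ for

$$L=\bigcup_{v\in V}av\,\{v,\,aa\}\ \cup\bigcup_{e=\{u,v\}\in E}e\,\{\varepsilon,\,u,\,v,\,aa\}.$$

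A 3-minimal DFA keeps a state for each vertex and must send each edge to one of these states. An edge is served best by an accepting state of one of its ends, but making a vertex state accepting costs one error.

**Lemma 10.** *Some 3-minimal DFA for $M$ commits at most $|E|+c$ errors if and only if $G$ has a vertex cover of size at most $c$.*

**Corollary 11.** *Error-bounded $k$-minimisation is NP-complete, even if $k=3$, all words of $L(M)$ have length at most 4, and $m$ is given in unary.*

## A Proofs for Section 3

**Proof of Theorem 3.** *Similarity.* Call $q\in Q_\bot$ *good for* a word $w$ if

$$\lambda(q)\ge|w|\quad\text{and}\quad d(q,q_0w)\le(k-|w|)^+,$$

with everything measured in $M$. The state $q_0$ is good for $\varepsilon$. Suppose that $q$ is good for $w$.

- By (2), $qa$ is good for $wa$.
- If $q$ has expired, then $\lambda(f(q))\ge\lambda(q)$ and $d(q,f(q))\le k-\lambda(q)\le k-|w|$. So $f(q)$ is good for $w$, and by iteration so is $\rho(q)$.
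- If $q$ survives but the transition $(q,a)$ has expired, then $d(qa,\bot)\le k-\lambda(q)-1\le k-|wa|$. So $\bot$ is good for $wa$.

By induction, the state that $N_k$ reaches on $w$ is good for $w$. For $|w|\ge k$ it has distance 0 from $q_0w$ and hence equals $q_0w$. Thus $N_k$ and $M$ agree on $w$.

*Minimality.* Let $N$ be $k$-similar to $M$. For each $q\in Q$ choose a word of length at least $\min(k,\lambda(q))$ leading to $q$, and let $q'$ be the state that $N$ reaches on it. Put $\bot'=\bot$. By (2),

$$d(q,q')\le(k-\lambda(q))^+,\qquad d(qa,q'a)\le(k-\lambda(q)-1)^+.$$

If $p\prec q$ and $p'=q'$, then $1\le t(p)\le d(p,q)\le(k-\lambda(p))^+$, so $p$ has expired. Hence the survivors in $Q$ are mapped to distinct states of $N$, none of which is $\bot$.

If $qa\ne\bot$ and $q'a=\bot$, then $1\le h(qa)\le(k-\lambda(q)-1)^+$, so $(q,a)$ has expired. A surviving transition has a surviving source, so the surviving transitions $(q,a)$ give distinct transitions $(q',a)$ of $N$. Therefore $N$ is at least as large as $N_k$ in both measures.

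*Total DFAs.* If $N_k$ is not total, then some word of length at least $k$ leads it to $\bot$. This word leads any total $k$-similar DFA to a state with empty language. Deleting that state leaves a $k$-similar DFA, so the total DFA has more states than $N_k$. ∎

**Proof of Lemma 5.** Suppose that two such prefixes exist. If a letter $a$ occurs in them, then $d(pa,qa)\le\ell$ because they match. Otherwise both $pa$ and $qa$ are within distance $\ell$ of $\bot$ by completeness, and again $d(pa,qa)\le\ell$. Now apply (1).

Conversely, suppose that $d(pa,qa)\le\ell$ for all $a$. Then $h(pa)\le\max(\ell,h(qa))$ and $h(qa)\le\max(\ell,h(pa))$. So if either height exceeds $\ell$, the two are equal. The entries with targets of height greater than $\ell$ therefore carry the same letters, in the same order, in both rows. They form the required prefixes. ∎

**Proof of Theorem 6.** *Correctness.* We show by induction that at the start of phase $\ell$, the state classes are those of "$d\le\ell$", and prefixes in a common class $\ell$-match. For $\ell=0$ this holds because $M$ is minimal.

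Prefixes with equal keys $\ell$-match, so (a) unites only $\ell$-matching prefixes. When (a) ends, any two $\ell$-matching prefixes share a class, by induction on their length.

After (b), the list of a class contains only owners of $\ell$-complete prefixes in that class. Moreover, each such owner is in the list or has already been united with a state in it. By Lemma 5, step (c) produces exactly the classes of "$d\le\ell+1$". Finite distances are at most $n$, so the result is a distance forest.

*Implementation.* A radix sort of all transitions builds the rows. A prefix first becomes $\ell$-complete when $\ell$ is the height of the next target in its row, or at $\ell=0$ if it is the whole row. So (b) can be scheduled in advance. We keep track of the lists with at least two entries and charge their scanning in (c) to the discarded entries. All this takes linear time.

Every state and prefix stores the name of its class, and a union renames the members of the smaller class. For each length $i\ge1$, a dictionary maps keys to prefixes of length $i$ that currently have them. We also keep a set of *pending* prefixes, initially all non-empty ones. The invariant is that every other non-empty prefix has its key in the dictionary and shares a class with the prefix stored there.

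When a renaming changes the key of a prefix, we delete the old key if present and make the prefix pending. The old key contains the abandoned name, so all prefixes that had it become pending, and the invariant is preserved. Step (a) repeatedly removes a pending prefix and looks up its key. If the key is absent, the prefix is inserted. Otherwise its class is united with that of the stored prefix. Once nothing is pending, prefixes with equal keys share a class.

*Cost.* Prefixes in one class have equal length, so every class has at most $n+1$ members. Each renaming of an element at least doubles the size of its class, so it is renamed at most $\log_2(n+1)$ times. A key depends on the names of just two elements, and each element has a fixed list of the prefixes whose keys depend on it. Hence each of the $|M|$ keys changes $O(\log n)$ times, and each change causes $O(1)$ steps and dictionary operations. ∎

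**Proof of Theorem 1.** Minimise $M$, build a distance forest by Theorem 6 or 7, and compute $t$, $f$ and the expiry times. By Theorem 3 it suffices to treat the DFAs $N_k$. Finite expiry times lie between 1 and $2n$, so we can sort them into buckets. In particular, $N_0=M$ and $N_k=N_{2n}$ for $k\ge 2n$.

1. The size of $N_k$ is the number of surviving states of $Q$, or of surviving transitions. These numbers are suffix sums over the buckets.
2. For fixed $k$, compute $\rho$ in decreasing $\prec$-order, and then write down $N_k$.
3. Maintain the partition of $Q_\bot$ by the value of $\rho$, with each class standing for its unique survivor. Each transition stores the name of the class of its original target. In phase $k$, delete the transitions with expiry time $k$. For each state $q$ with expiry time $k$, unite its class with that of $f(q)$ and keep the survivor of the latter. If the smaller class is always the one renamed, each transition is rewritten $O(\log n)$ times. ∎

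## B Proofs for Section 4

**Proof of Lemma 8.** Let $I\subseteq V_0$ be independent, with $|I|=c$. Take a starting state, an accepting state, and a state $q_v$ for each $v\in I$. Every edge $e\ni v$ leads from the starting state to $q_v$, and $v$ leads from $q_v$ to the accepting state. This automaton is deterministic because $I$ is independent. It accepts $cD$ words of $L$ and nothing else, so it commits $2|E|-cD$ errors.

Conversely, let $K$ be the language of a DFA meeting both bounds. Then $K$ is finite and contains a word of $L$. It has at most $c+2$ non-empty *residuals* $K_w=\{x\mid wx\in K\}$.

View an edge $e$ as a set of two one-letter words. Exactly $|K_e\triangle e|$ errors start with $e$. Call $2-|K_e\triangle e|$ the *gain* of $e$. By the error bound, the gains sum to at least $cD$.

The gain is 2 if $K_e=e$, it is 1 if $K_e$ is $e$ with one word added or removed, and otherwise it is not positive. Fix a residual $X$ and add up the positive gains of the edges with $K_e=X$. If $X=\{v\}$ for a vertex $v$, the sum is at most the degree of $v$. It is at most 2 if $|X|=2$, at most 3 if $|X|=3$, and 0 in all remaining cases.

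Both $K$ and $\{\varepsilon\}$ are non-empty residuals, the latter by a longest word of $K$, and they are different. Neither yields a positive gain, since $K_e\ne K$ by finiteness and $|\{\varepsilon\}\triangle e|=3$. So at most $c$ residuals yield a gain, and each yields at most $D$. Thus exactly $c$ residuals yield exactly $D$ each. As $D>3$, each of them is $\{v\}$ for some $v\in V_0$, with $K_e=\{v\}$ for all edges $e\ni v$. No edge contains two of these $c$ vertices.

A total DFA for a finite language has a state with empty language. Adding or deleting this state gives the last claim. ∎

**Proof of Corollary 9.** Hardness follows from Lemma 8. For membership in NP, the answer is yes if $s>n$. Otherwise guess $N$, form the product DFA for $L(M)\triangle L(N)$, and remove the states that lie on no accepting path. Check that the result is acyclic, and count its accepting paths in topological order. ∎

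## C Proofs for Section 5

**Proof of Lemma 10.** The words of $L$ of length at least 3 are $avv$, $avaa$ and $eaa$, for $v\in V$ and $e\in E$. Fix $v_0\in V$. Every DFA that is 3-similar to $M$ has the following states.

| Reached by | Length of longest word accepted from it | Letters that must leave it |
|---|---|---|
| $\varepsilon$ | 4 | $a$ and all $e\in E$ |
| $a$ | 3 | all $v\in V$ |
| $av$, for each $v\in V$ | 2 | $v$ and $a$ |
| $av_0a$ | 1 | $a$ |
| $av_0aa$ | 0 | none |

The state $q_v$ reached by $av$ accepts $\{v,aa\}$ or $\{\varepsilon,v,aa\}$. Together with the middle column, this shows that these $|V|+4$ states are distinct.

Let $C$ be a vertex cover. Take just the listed states and transitions. Let $a$ lead from the starting state to the second state, and let $v$ lead from there to $q_v$. From $q_v$, let $v$ lead to the last state, and let $aa$ lead to it through the next-to-last. Let each edge $e$ lead from the starting state to $q_v$ for one $v\in e\cap C$. The accepting states are the last state and the $q_v$ with $v\in C$.

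The errors are the words $av$ with $v\in C$ and, for each edge $e$, the word $eu$ where $u$ is the end not chosen. There are $|C|+|E|$ of them, all of length 2. So this DFA is 3-similar to $M$, and by the table it has the fewest states and the fewest transitions. A total DFA needs exactly one more state, with empty language.

Conversely, let $N$ be 3-minimal for $M$. It is no larger than the DFA just built. Under each size convention, therefore, no state outside the table accepts a non-empty word. The longest word accepted from the state reached by an edge $e$ has length 2, so this state is $q_{x}$ for some vertex $x=x(e)$.

Let $C=\{v\mid q_v\text{ is accepting}\}$. Each $v\in C$ gives the error $av$. Each edge $e$ has an end $u\ne x(e)$, which gives the error $eu$. If $e$ has no end in $C$, it gives a second error:

- if $x(e)\notin e$, then $eu$ is an error for both ends $u$;
- if $x(e)\in e$, then $x(e)\notin C$, so the word $e$ is an error.

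Hence $N$ commits at least $|E|+|C|+r$ errors, where $r$ is the number of edges with no end in $C$. Adding one end of each such edge to $C$ gives a vertex cover of size at most $|C|+r$. If $N$ commits at most $|E|+c$ errors, this size is at most $c$. ∎

**Proof of Corollary 11.** Hardness follows from Lemma 10. For membership in NP, guess a DFA $N$ of polynomial size. Use the product DFA, as for Corollary 9, to count the errors and to check that all of them are shorter than $k$. Then compare the size of $N$ with the minimum given by Theorem 1. ∎
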